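\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Pro}{{\mathbb{P}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\oG}{\overline{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Smooth Push-forwards of Chern Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
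Koll\'ar and Voisin asked whether a smooth projective variety can carry algebraic cycles that are not sums of push-forwards of Chern classes along smooth proper morphisms. We construct topological obstructions to such presentations. For families of bounded relative dimension we obtain the exact answer: in codimension $c$ the classical factor $(c-1)!$ cannot be improved at any prime. The proof combines Bott periodicity with a uniform version of Miller's theorem on the Sullivan conjecture. For isotrivial families of arbitrary dimension, the class of a linear subspace of a quadric is already a counterexample. The question for arbitrary families remains open.\\
We also solve the accompanying problem of Koll\'ar and Voisin on completions of a simply connected semisimple group: the least positive Chern number on a smooth projective equivariant completion is the torsion index. Finally, we show that every cycle is a push-forward of Chern classes if one allows a critical locus of arbitrarily large codimension.
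\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

The aim of this paper is to find out which algebraic cycles are characteristic classes of smooth families. All varieties are defined over $\C$.

For a smooth variety $Y$, let $\Ch(Y)\subset \CH(Y)$ be the subring of the Chow ring generated by the Chern classes of vector bundles. If $Z\subset Y$ is a subvariety of codimension $c\geq 1$, then
\begin{equation}\label{RR}
c_c({\mathcal O}_Z)=(-1)^{c-1}(c-1)!\,[Z],
\end{equation}
see \cite{fulton}, Example 15.3.1. Hence $\Ch(Y)$ contains $(c-1)!\,\CH^c(Y)$. This is the origin of the factor $(c-1)!$ in Kleiman's theorem \cite{kleiman} on the smoothing of cycles.

Koll\'ar and Voisin removed the factor by allowing push-forwards. They proved that the Chow ring of a smooth projective variety $X$ is additively generated by the groups $f_{\ast}\Ch(Y)$, where $Y$ is smooth and $f:Y\to X$ is {\em flat} and proper, \cite{kv}, Theorem 1.6. They deduced that cycles below the middle dimension are smoothable. Huang \cite{huang} has since extended the smoothing theorem to algebraic cobordism.

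Let $\CH(X)_{\sm}$ be the subgroup that one obtains from {\em smooth} proper morphisms. Koll\'ar and Voisin showed that it is all of $\CH(X)$ for an abelian variety. They asked whether there is an $X$ with $\CH(X)_{\sm}\neq \CH(X)$, \cite{kv}, Question 1.11, and suggested homogeneous varieties as candidates. Examples with $\Ch(X)\neq \CH(X)$ are collected in \cite{kv}, \S 3.2. We know of no earlier obstruction that takes non-linear families over $X$ into account.

We write $\CH(X)_{\leq r}$ for the subgroup obtained from smooth proper morphisms of relative dimension at most $r$. The fibres and the ranks of the bundles are otherwise arbitrary. Our first result says that in general these families gain nothing over (\ref{RR}), see Theorem \ref{bounded}:

\begin{theorem}\label{A}
Let $c\geq 3$ and $r\geq 0$. There are a smooth projective rational variety $X$ and a class $z\in \CH^c(X)$ whose order in $\CH(X)/\CH(X)_{\leq r}$ is exactly $(c-1)!$.
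\end{theorem}

Next let $\CH(X)_{\iso}$ be the subgroup obtained from smooth projective morphisms whose fibres are isomorphic to each other. Here no bound on the dimension is needed, and the example is homogeneous, see Theorem \ref{quadric}:

\begin{theorem}\label{B}
Let $Q$ be a smooth quadric of dimension $2n$ with $n\notin\{0,1,2,4,8\}$. Then no odd multiple of the class of a linear subspace $\Pro^n\subset Q$ lies in $\CH(Q)_{\iso}$.
\end{theorem}

Both theorems remain true if one also admits all families that are built from the given ones by projective bundles, blow-ups and blow-downs, see Remark \ref{closure}.

These results answer the question of Koll\'ar and Voisin for two classes of families, but they do not answer it in full. The variety in Theorem \ref{A} depends on $r$, and we do not know whether the class in Theorem \ref{B} lies in $\CH(Q)_{\sm}$.

A second problem is raised in \cite{kv}, after Theorem 1.12. That theorem gives $\CH(X)_{\sm}=\CH(X)$ for every projective homogeneous $G$-variety $X$, provided that $G$ has a smooth projective equivariant completion $\oG$ whose zero-cycles lie in $\CH(\oG)_{\sm}$. The natural way to check this hypothesis is to show $\CH_0(\oG)\subset \Ch(\oG)$. For simply connected groups, Koll\'ar and Voisin left open how this condition is related to the torsion index $t(G)$. This problem we solve completely, see Theorem \ref{completion}:

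\begin{theorem}\label{C}
Let $G$ be a simply connected semisimple group. For every smooth projective equivariant completion $\oG$, the index of $\CH_0(\oG)\cap\Ch(\oG)$ in $\CH_0(\oG)$ is a multiple of $t(G)$, and it is equal to $t(G)$ for a suitable $\oG$. In particular, a completion with $\CH_0(\oG)\subset \Ch(\oG)$ exists if and only if $t(G)=1$.
\end{theorem}

Finally, any obstruction for general families has to use smoothness at every point. This follows from a strengthening of the flat push-forward theorem, see Theorem \ref{almost}:

\begin{theorem}\label{D}
Let $Z$ be a subvariety of a smooth projective variety $X$ and let $k$ be an integer. There are a smooth projective variety $Y$ and a flat morphism $f:Y\to X$, smooth outside a closed subset of codimension at least $k$ in $Y$, such that $[Z]$ is the push-forward of a product of divisors.
\end{theorem}

\subsection{Survey of the paper}

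In Section 2 we fix the definitions and prove Theorem \ref{D}. We iterate the blow-up of a graph. Koll\'ar and Voisin use this blow-up once, for finite morphisms of codimension one, \cite{kv}, \S 3.3. The iteration makes their resolution theorem for bundle sections unnecessary.

Section 3 is purely topological. The use of topological K-theory to obstruct integral statements about cycles goes back to Atiyah and Hirzebruch \cite{ah}. We need it in the form of a divisibility of Chern classes on suspensions. In order to apply it to the total space of a family, we have to trivialize the family over a suspension. Miller's theorem \cite{miller} does this over suspensions of an infinite lens space. The main point is to pass to a finite skeleton that depends only on the dimension of the fibre, see Proposition \ref{uniform}.

In Section 4 we map these finite complexes to iterated blow-ups of projective spaces and prove Theorem \ref{A}. Sections 5 and 6 contain the proofs of Theorems \ref{B} and \ref{C}. Both rest on Merkurjev's comparison of equivariant and ordinary K-theory \cite{merkurjev}.

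\section{Push-forwards of Chern classes}

We introduce the subgroups of the Chow ring to be studied and check that the usual operations on families do not enlarge them. Then we consider families with a small critical locus. In this section $X$ is a connected smooth projective variety.

\subsection{Smooth families}

\begin{defn}
A {\rm family} over $X$ is a smooth proper morphism $f:Y\to X$ of constant relative dimension. We put $I(f):=f_{\ast}\Ch(Y)\subset \CH(X)$.\\
1. The group $\CH(X)_{\leq r}$ is the sum of the $I(f)$ over all families of relative dimension at most $r$.\\
2. A family is {\rm isotrivial} if it is projective and any two of its closed fibres are isomorphic. The group $\CH(X)_{\iso}$ is the sum of the $I(f)$ over all isotrivial families.
\end{defn}

We use the same letter for a variety and its space of complex points, and for a cycle and its class in singular cohomology. By Ehresmann's theorem a family is a differentiable fibre bundle with compact oriented fibres. In cohomology, $f_{\ast}$ is integration along the fibre. This is an edge map of the Serre spectral sequence. Hence it commutes with pull-back along continuous maps to $X$ and is invariant under oriented fibre homotopy equivalences.

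\begin{prop}\label{operations}
Let $f:Y\to X$ be a family.\\
1. If $p:\Pro(V)\to Y$ is the projective bundle of a non-zero vector bundle, then $I(fp)=I(f)$.\\
2. Let $W\subset Y$ be a closed subvariety of positive codimension such that $g=f|_W$ is a family, and let $\tau:\tilde{Y}\to Y$ be the blow-up of $W$. Then $f\tau$ is a family and
$$I(f)\subset I(f\tau)\subset I(f)+I(g).$$
\end{prop}
\begin{proof}
1. By the projective bundle formula in K-theory, the ring $\Ch(\Pro(V))$ is generated by $p^{\ast}\Ch(Y)$ and $\xi=c_1({\mathcal O}(1))$. The classes $p_{\ast}\xi^i$ are Segre classes of $V$, and one of them is $1$. Hence $p_{\ast}\Ch(\Pro(V))=\Ch(Y)$.\\
2. Locally in the \'etale topology, $W\subset Y$ is a linear subspace of an affine space over $X$. So $f\tau$ is smooth. The first inclusion follows from $\tau_{\ast}\tau^{\ast}=\mathrm{id}$.\\
Let $j:E\to\tilde{Y}$ be the exceptional divisor. By the localization sequence, $K_0(\tilde{Y})$ is generated by $\tau^{\ast}K_0(Y)$ and $j_{\ast}K_0(E)$. By Riemann-Roch without denominators, \cite{fulton}, Theorem 15.3, the Chern classes of positive degree of an element of $j_{\ast}K_0(E)$ lie in $j_{\ast}\Ch(E)$. The projection formula and the self-intersection formula show that $\tau^{\ast}\Ch(Y)+j_{\ast}\Ch(E)$ is a ring. Hence it contains $\Ch(\tilde{Y})$. Now apply the first part to $E\to W$.
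\end{proof}

\begin{remark}\label{closure}
Let $A$ be a subgroup of $\CH(X)$. By the proposition, the class of families with $I(f)\subset A$ is closed under projective bundles, under blowing up one member along another, and under blowing down along a subfamily. These operations produce families that are neither isotrivial nor of bounded dimension.
\end{remark}

\subsection{Families with a small critical locus}

Let $n=\dim X\geq 1$. For a morphism $f:Y\to X$ of smooth varieties, we denote by $\Crit(f)\subset Y$ the closed set of points at which $f$ is not smooth. The empty set has infinite codimension.

\begin{lemma}\label{step}
Let $Y$ be a connected smooth projective variety and let $f:Y\to X$ be a morphism. Let $Y'$ be the blow-up of the graph of $f$ in $Y\times X$, with exceptional divisor $D$ and projections $\pi:Y'\to Y$ and $f':Y'\to X$.\\
1. For every $a\in \CH(Y)$ we have $f_{\ast}a=(-1)^{n-1}f'_{\ast}(D^n\cdot \pi^{\ast}a)$.\\
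2. We have $\mathrm{codim}\,\Crit(f')\geq \mathrm{codim}\,\Crit(f)+1$.
\end{lemma}
\begin{proof}
1. The divisor $D$ is the bundle of lines in $f^{\ast}T_X$, and its normal bundle is ${\mathcal O}(-1)$. So $(-1)^{n-1}D^n\cdot\pi^{\ast}a$ is the image of the class $c_1({\mathcal O}(1))^{n-1}\cdot(\pi|_D)^{\ast}a$ on $D$. This class is sent to $a$ by $(\pi|_D)_{\ast}$, and $f'=f\pi$ on $D$.\\
2. Let $B$ be the blow-up of the diagonal in $X\times X$. Its two projections $p_1,p_2:B\to X$ are smooth. We have $Y'=Y\times_{f,X,p_1}B$, and $f'$ is the composite of $Y'\to B$ with $p_2$. The map $Y'\to B$ is a base change of $f$. Hence $f'$ is smooth outside $\pi^{-1}\Crit(f)$. It is also smooth outside $D$, where it is the projection from an open subset of $Y\times X$. Thus $\Crit(f')$ lies in $D\cap\pi^{-1}\Crit(f)$, which is a $\Pro^{n-1}$-bundle over $\Crit(f)$. Since $\dim Y'=\dim Y+n$, the assertion follows.
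\end{proof}

\begin{theorem}\label{almost}
Let $Z\subset X$ be an irreducible subvariety and let $k\geq n$. There are a smooth projective variety $Y$, divisor classes $D_1,\ldots,D_k$ on $Y$ and a flat morphism $f:Y\to X$ with $\mathrm{codim}\,\Crit(f)\geq k$ such that
$$[Z]=(-1)^{k(n-1)}f_{\ast}(D_1^n\cdots D_k^n).$$
\end{theorem}
\begin{proof}
We start with a projective resolution of singularities of $Z$, mapped to $X$, and apply Lemma \ref{step} $k$ times. This gives the formula and the bound on the critical locus. The part of a fibre of $f$ outside $\Crit(f)$ has dimension $\dim Y-n$. The part inside has dimension at most $\dim Y-k\leq \dim Y-n$. So all fibres have the expected dimension. Since $X$ and $Y$ are smooth, $f$ is flat.
\end{proof}

\section{Bundles over suspensions}

We collect three topological facts. The first concerns vector bundles, the second arbitrary fibre bundles of bounded dimension, and the third principal bundles under semisimple groups. Suspensions and homotopy classes are pointed.

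\subsection{Chern classes}

The following lemma is a version with parameters of Bott's theorem that the top Chern class of a bundle on $S^{2c}$ is divisible by $(c-1)!$.

\begin{lemma}\label{bott}
Let $c\geq 2$ and $\Lambda=\Z/(c-1)!$. Let $W$ be a connected finite pointed complex such that all products in $\tilde{H}^{\ast}(W;\Lambda)$ vanish. Then every $\xi\in\tilde{K}^0(\Sigma^{2c-2}W)$ has total Chern class $1$ in $H^{\ast}(\Sigma^{2c-2}W;\Lambda)$.
\end{lemma}
\begin{proof}
Put $j=c-1$. By Bott periodicity $\xi=\beta\times\eta$, where $\beta$ generates $\tilde{K}^0(S^{2j})$ and $\eta\in\tilde{K}^0(W)$. The class $\epsilon=\ch(\beta)$ generates $H^{2j}(S^{2j};\Z)$. Since $W$ is connected, $c_i(\xi)=0$ for $0<i\leq j$. Let $N_k(\eta)\in H^{2k}(W;\Z)$ be the $k$-th Newton polynomial in the Chern classes of $\eta$. We claim that
\begin{equation}\label{newton}
c_{j+k}(\xi)=\pm\frac{(j+k-1)!}{k!}\,\epsilon\times N_k(\eta)\quad\mathrm{for}~k\geq 1.
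\end{equation}
The coefficient is an integer because $j\geq 1$. By naturality it suffices to prove (\ref{newton}) when $W$ is replaced by a complex Grassmannian. Then the cohomology has no torsion and we may compute rationally. Products vanish on a suspension, so Newton's formula gives $c_i(\xi)=\pm(i-1)!\,\ch_i(\xi)$. Moreover $\ch_{j+k}(\xi)=\epsilon\times N_k(\eta)/k!$. This proves the claim.\\
For our $W$, Newton's formula gives $N_k(\eta)=\pm k\,c_k(\eta)$ with coefficients in $\Lambda$. So $c_{j+k}(\xi)$ is a multiple of $(j+k-1)!/(k-1)!$ there. This is a product of $j$ consecutive integers, hence it is zero in $\Lambda$.
\end{proof}

\subsection{A uniform version of Miller's theorem}

Fix an integer $q\geq 2$. Let $L=B(\Z/q)$ be the infinite lens space, with one cell in each dimension, and let $L_N$ be its $N$-skeleton. Thus $L_2=S^1\cup_q e^2$. We use the following two results.

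\begin{theorem}\label{cited}
1. {\rm (Miller \cite{miller}, Theorem A.)} For every connected finite dimensional CW-complex $K$, the space of pointed maps $\Map_{\ast}(L,K)$ is weakly contractible.\\
2. {\rm (Gray \cite{gray}.)} A tower of countable abelian groups with vanishing ${\lim}^1$ satisfies the Mittag-Leffler condition.
\end{theorem}

Note that $K$ need not be finite. This is the source of the uniformity in the next lemma.

\begin{lemma}\label{prozero}
Let $k\geq 2$, $d\geq 0$ and $N'\geq 2$. There is an $N\geq N'$ such that, for every finite pointed simplicial complex $M$ of dimension at most $d$, the restriction map
$$[\Sigma^kL_N,M]\longrightarrow[\Sigma^kL_{N'},M]$$
is zero.
\end{lemma}
\begin{proof}
We may suppose that $M$ is connected and pointed at a vertex. There are countably many such complexes up to isomorphism. Let $K$ be their wedge. Each $M$ is a retract of $K$, so it suffices to treat $K$.\\
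Put $G^i_N=[\Sigma^iL_N,K]=\pi_i\Map_{\ast}(L_N,K)$. For $i\geq 2$ this is a countable abelian group, since $K$ is a countable complex and $L_N$ is finite. For $i\geq 1$ we have the Milnor sequence, \cite{bk} IX, 3.1,
$$0\to{\lim_N}^1\,G^{i+1}_N\to\pi_i\Map_{\ast}(L,K)\to\lim_N G^i_N\to 0.$$
As $K$ has dimension at most $d$, the middle term vanishes by Miller's theorem. Taking $i=k-1$ and $i=k$, we see that the tower $\{G^k_N\}_N$ has vanishing ${\lim}^1$ and vanishing limit. By Gray's theorem it is Mittag-Leffler. Its stable images form a tower of surjections with limit zero, so they are all zero. This is the assertion.
\end{proof}

\begin{prop}\label{uniform}
Let $j\geq 2$ and $d\geq 0$. There is an $N\geq 2$ with the following property. Every fibre bundle over $\Sigma^{j+1}L_N$ whose fibre is a compact differentiable manifold of dimension at most $d$ is fibre homotopy trivial over $\Sigma^{j+1}L_2$.
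\end{prop}
\begin{proof}
Using Lemma \ref{prozero}, we choose integers
$$2=N_d\leq N_{d-1}\leq\ldots\leq N_0\leq N_{-1}=N$$
such that $[\Sigma^{i+j}L_{N_{i-1}},M]\to[\Sigma^{i+j}L_{N_i},M]$ is zero for $0\leq i\leq d$ and for all finite pointed complexes $M$ of dimension at most $d$.\\
Now let $M$ be the fibre of the bundle. We triangulate it and denote its skeleta by $M^{(i)}$. The fibre homotopy type of the bundle is determined by the homotopy class of its clutching map
$$\phi:\Sigma^jL_N\longrightarrow \Map(M,M),$$
where the target is pointed at the identity, cf. \cite{stasheff}. We have to show that $\phi$ is null-homotopic on $\Sigma^jL_2$.\\
Let $F_i=\Map(M^{(i)},M)$, pointed at the inclusion. Then $F_{-1}$ is a point and $F_d=\Map(M,M)$. The restriction $F_i\to F_{i-1}$ is a fibration. Its fibre over the base point is a product, indexed by the $i$-simplices of $M$, of spaces of maps from a simplex to $M$ with prescribed boundary. Since a simplex is contractible, each factor is equivalent as a pointed space to $\Omega^iM$ for a suitable base point of $M$.\\
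We show by induction on $i$ that the map $\Sigma^jL_{N_i}\to F_i$ induced by $\phi$ is null-homotopic. This is trivial for $i=-1$. If it holds for $i-1$, then $\Sigma^jL_{N_{i-1}}\to F_i$ can be deformed into the fibre of $F_i\to F_{i-1}$. There it is given by finitely many elements of groups $[\Sigma^{i+j}L_{N_{i-1}},M]$. They vanish on $\Sigma^{i+j}L_{N_i}$ by the choice of $N_{i-1}$. The case $i=d$ proves the proposition.
\end{proof}

\subsection{Principal bundles over spheres}

\begin{lemma}\label{spherical}
Let $G$ be a simply connected semisimple complex group and let $k\geq 3$, $k\notin\{4,8,16\}$. Then every map $\gamma:S^k\to BG$ is zero on $H^k(BG;\F_2)$.
\end{lemma}
\begin{proof}
By the K\"unneth formula we may suppose that $G$ is almost simple.\\
Let $G$ be a special linear, symplectic or spin group. Then the ring $H^{\ast}(BG;\F_2)$ is generated by Stiefel-Whitney classes of real vector bundles. This is classical in the first two cases and is a theorem of Quillen \cite{quillen} in the third. By Milnor \cite{milnor}, the class $w_k$ of a real vector bundle on $S^k$ vanishes unless $k\in\{1,2,4,8\}$.\\
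Let $G$ be exceptional. Then $H^{\ast}(G;\F_2)$ is generated, as an algebra over the Steenrod algebra, by classes of degree $3$ and $15$, see \cite{mt}, Chapter VII. Indeed, the remaining algebra generators are among
$$Sq^2x_3,\quad Sq^4Sq^2x_3,\quad Sq^8Sq^4Sq^2x_3,\quad Sq^8x_{15},\quad Sq^4Sq^8x_{15},\quad Sq^2Sq^4Sq^8x_{15}.$$
Hence the adjoint map $S^{k-1}\to\Omega BG\simeq G$ is zero on reduced cohomology with coefficients in $\F_2$. The value of a class $x$ on $\gamma$ is the value of its cohomology suspension on this adjoint map. So $\gamma^{\ast}x=0$.
\end{proof}

\section{Families of bounded relative dimension}

In order to apply Proposition \ref{uniform} we need algebraic cycles that are detected on suspensions of lens spaces. We obtain them by showing that a blow-up of projective space suspends a cycle twice.

\subsection{Suspension of algebraic cycles}

\begin{prop}\label{suspend}
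Let $Z$ be a connected smooth projective variety and $\alpha\in\CH^k(Z)$ with $k\geq 1$. Let $A$ be a connected finite pointed complex such that $H^2(A;\Z)$ is finite, and let $s:A\to Z$ be continuous. Then there are a blow-up $X$ of a projective space along a copy of $Z$, a class $z\in\CH^{k+1}(X)$ and a continuous map $t:\Sigma^2A\to X$ such that
$$t^{\ast}z=\pm\Sigma^2(s^{\ast}\alpha)\quad\mathrm{in}~H^{2k+2}(\Sigma^2A;\Z).$$
\end{prop}
\begin{proof}
We embed $Z$ in $\Pro^m$ by a sufficiently divisible ample line bundle, so that $s^{\ast}{\mathcal O}(1)$ is topologically trivial. After composing with a linear embedding, we may suppose that the codimension $e$ of $Z$ is greater than $\dim A+2$. Let $X$ be the blow-up of $Z$, let $j:E\to X$ be the exceptional divisor and let $\pi:E\to Z$ be the projection. We put $z=j_{\ast}\pi^{\ast}\alpha$.\\
The pull-back to $A$ of the normal bundle of $Z$ has rank $e>\dim A$, so it has a nowhere vanishing continuous section. This section lifts $s$ to a map $A\to E$ and trivializes the pull-back of the normal bundle of $E$. Using a tubular neighborhood of $E$, we get a map
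$$u:A\times D^2\longrightarrow X\quad\mathrm{with}\quad u(A\times S^1)\subset X-E=\Pro^m-Z.$$
The pull-back of ${\mathcal O}(1)$ to $A\times S^1$ is trivial, since it extends over $A\times D^2$ and is trivial on $A\times\{0\}$. Hence $A\times S^1\to\Pro^m$ is null-homotopic. The real codimension $2e$ of $Z$ exceeds $\dim A+2$. By general position there is a null-homotopy that avoids $Z$. Therefore $u$ extends to a map from
$$C=(A\times D^2)\cup\mathrm{cone}(A\times S^1)\simeq S^2\wedge A_+$$
to $X$ which sends the cone to $X-E$.\\
The class $z$ is the image of the element of $H^{2k+2}(X,X-E;\Z)$ that corresponds to $\pi^{\ast}\alpha$ under the Thom isomorphism. Hence its pull-back to $C$ is $\pm\Sigma^2(s^{\ast}\alpha)$. Finally, the cofibre sequence $S^0\to A_+\to A$ splits after suspension. So the projection $S^2\wedge A_+\to\Sigma^2A$ has a section up to homotopy. Composing with it we obtain $t$.
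\end{proof}

\subsection{The factor $(c-1)!$ is optimal}

\begin{theorem}\label{bounded}
Let $c\geq 3$ and $r\geq 0$. There are a blow-up $X$ of a projective space along a smooth subvariety and a class $z\in\CH^c(X)$ such that, for $a\in\Z$,
$$az\in\CH(X)_{\leq r}\quad\Longleftrightarrow\quad (c-1)!~\mathrm{divides}~a.$$
\end{theorem}
\begin{proof}
Put $\Lambda=\Z/(c-1)!$ and let $L$ be the lens space for $q=2\,(c-1)!$. We choose $N$ as in Proposition \ref{uniform} for $j=2c-3$ and $d=2r$.\\
A generator of $H^2(L_N;\Z)\cong\Z/q$ is the pull-back of the hyperplane class under a map from $L_N$ to a projective space. Starting from this map, we apply Proposition \ref{suspend} $c-1$ times. Its hypothesis holds at each step, because the double suspension of a connected complex has vanishing $H^2$. We get a variety $X$, a class $z\in\CH^c(X)$ and a map
$$t:\Sigma^{2c-2}L_N\longrightarrow X$$
such that $t^{\ast}z$ generates $H^{2c}(\Sigma^{2c-2}L_N;\Z)$. Let $T=\Sigma^{2c-2}L_2$. Restriction to $T$ defines a homomorphism
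$$\rho:\CH^c(X)\longrightarrow H^{2c}(T;\Lambda)\cong\Lambda$$
which sends $z$ to a generator. In view of (\ref{RR}) it suffices to show that $\rho$ vanishes on the classes of codimension $c$ in $\CH(X)_{\leq r}$.

Let $f:Y\to X$ be a family of relative dimension at most $r$ with fibre $M$, and let $y\in\Ch(Y)$ be a class with $f_{\ast}y\in\CH^c(X)$. By Proposition \ref{uniform}, the pull-back of $Y$ to $T$ is fibre homotopy equivalent to $T\times M$.\\
We check that $W=L_2\wedge M_+$ satisfies the hypothesis of Lemma \ref{bott}. The group $\tilde{H}^{\ast}(L_2;\Lambda)$ is free over $\Lambda$, with one generator in degree $1$ and one in degree $2$. The first generator is the reduction of a class $x\in H^1(L_2;\Z/q)$. By graded commutativity $2x^2=0$ in $H^2(L_2;\Z/q)\cong\Z/q$. So $x^2$ is a multiple of $q/2$ and reduces to zero. Hence all products in $\tilde{H}^{\ast}(L_2;\Lambda)$ vanish. By the K\"unneth formula the same holds for
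$$\tilde{H}^{\ast}(W;\Lambda)=\tilde{H}^{\ast}(L_2;\Lambda)\otimes_{\Lambda}H^{\ast}(M;\Lambda).$$
Now we have a splitting
$$K^0(T\times M)=K^0(M)\oplus\tilde{K}^0(\Sigma^{2c-2}W).$$
By Lemma \ref{bott} and the Whitney formula, the Chern classes with coefficients in $\Lambda$ of any vector bundle on $T\times M$ are pulled back from $M$. So the image of $y$ in $H^{\ast}(T\times M;\Lambda)$ is pulled back from $M$, too. The fibre integral of such a class has no component of positive degree. Thus $\rho(f_{\ast}y)=0$.
\end{proof}

\section{Isotrivial families over quadrics}

For an isotrivial family the structure group takes the place of the bound on the dimension. We compare the bundles on the total space with equivariant bundles on the fibre by means of the following result.

\begin{theorem}\label{merk}{\rm (Merkurjev \cite{merkurjev}.)}
Let $G$ be a simply connected semisimple group acting on a smooth projective variety $F$. Then the forgetful map $K_0^G(F)\to K_0(F)$ is surjective.
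\end{theorem}

Since $F$ is smooth, both groups may be defined with coherent sheaves or with vector bundles, see \cite{thomason}.

Let $Q\subset\Pro^{2n+1}$ be the quadric $x_0^2=x_1^2+\ldots+x_{2n+1}^2$. Its real points form a sphere $S\cong S^{2n}$, which we orient. The linear subspace
$$x_0=x_1,\quad x_2=ix_3,\quad\ldots,\quad x_{2n}=ix_{2n+1}$$
of $Q$ has dimension $n$. It meets $S$ only in the point $(1:1:0:\ldots:0)$, and the intersection is transversal. The same is true if the last $i$ is replaced by $-i$, which gives a subspace of the other ruling. Hence the class $l\in\CH^n(Q)$ of any $n$-dimensional linear subspace satisfies $\langle l,[S]\rangle=\pm1$.

\begin{theorem}\label{quadric}
Let $n\geq 3$ and $n\neq 4,8$. Then $\langle z,[S]\rangle$ is even for every class $z$ of codimension $n$ in $\CH(Q)_{\iso}$. In particular, no odd multiple of $l$ lies in $\CH(Q)_{\iso}$.
\end{theorem}
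\begin{proof}
Let $f:Y\to Q$ be an isotrivial family and let $F$ be its fibre over a base point of $S$. By the theorem of Fischer and Grauert \cite{fg}, $f$ is locally trivial in the analytic topology. So the restriction $Y_S\to S$ is given by a clutching map from $S^{2n-1}$ to the identity component $\Aut^0(F)$. This is a connected algebraic group acting algebraically on $F$.\\
Let $G$ be the simply connected cover of a maximal connected semisimple subgroup of $\Aut^0(F)$. By the structure theorems of Chevalley and Levi, the map $G\to\Aut^0(F)$ induces an isomorphism on $\pi_i$ for $i\geq2$. Hence there is a map $\gamma:S\to BG$ such that $Y_S$ is the pull-back of
$$p:F_G=EG\times^GF\longrightarrow BG.$$
We write $\tilde{\gamma}:Y_S\to F_G$ for the induced map.

Let $V$ be an algebraic vector bundle on $Y$. By Theorem \ref{merk} there is a virtual $G$-equivariant bundle on $F$ with the same class in $K_0(F)$ as $V|_F$. It defines a virtual bundle $V'$ on $F_G$. The difference $V|_{Y_S}-\tilde{\gamma}^{\ast}V'$ vanishes in $K^0(F)$. So it comes from the reduced K-theory of
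$$Y_S/F\cong S^{2n}\wedge F_+=\Sigma^{2n-2}(S^2\wedge F_+).$$
Lemma \ref{bott} applies to the suspension $W=S^2\wedge F_+$. Since $(n-1)!$ is even, it shows that
$$c(V|_{Y_S})=\tilde{\gamma}^{\ast}c(V')\quad\mathrm{in}~H^{\ast}(Y_S;\F_2).$$
Consequently, for every $y\in\Ch(Y)$ there is a class $y'\in H^{\ast}(F_G;\F_2)$ such that $y|_{Y_S}=\tilde{\gamma}^{\ast}y'$ modulo $2$. Integration along the fibre gives
$$(f_{\ast}y)|_S=\gamma^{\ast}(p_{\ast}y')\quad\mathrm{in}~H^{\ast}(S;\F_2).$$
The right hand side vanishes in degree $2n$ by Lemma \ref{spherical}.
\end{proof}

\section{Completions of semisimple groups}

Let $G$ be a simply connected semisimple group, $B$ a Borel subgroup and $T\subset B$ a maximal torus with character group $\hat{T}$. The characters define line bundles on $G/B$ and hence a ring homomorphism
$$\chi:\mathrm{Sym}(\hat{T})\longrightarrow\CH(G/B).$$
The {\em torsion index} $t(G)$ is the least positive degree of a zero-cycle in the image of $\chi$, see \cite{grothendieck} and \cite{totaro}.

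By a {\em completion} of $G$ we mean a smooth projective $G$-variety $\oG$ that contains $G$, with its action by left translations, as a dense open orbit. Such a variety is rational, so the degree identifies $\CH_0(\oG)$ with $\Z$. The first part of the next theorem is related to Grothendieck's description of $t(G)$ by the splitting fields of $G$-torsors in \cite{grothendieck}.

\begin{theorem}\label{completion}
1. For every completion $\oG$, the degree of every zero-cycle in $\Ch(\oG)$ is divisible by $t(G)$.\\
2. There is a completion $\oG$ such that $\Ch(\oG)$ contains a zero-cycle of degree $t(G)$.
\end{theorem}
\begin{proof}
1. We use the equivariant Chow groups of \cite{eg}. Let $y\in\Ch(\oG)$ be a zero-cycle. By Theorem \ref{merk} it is a polynomial in Chern classes of equivariant bundles, so it lifts to a class $\tilde{y}\in\CH_G(\oG)$. Let $\Gamma\subset\oG\times G/B$ be the closure of the set of pairs $(g,gB)$ with $g\in G$. It is stable under the diagonal action and is mapped birationally onto $\oG$ by the first projection. Consider
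$$w=\mathrm{pr}_{2\ast}(\mathrm{pr}_1^{\ast}\tilde{y}\cdot[\Gamma])\in\CH_G(G/B).$$
By the projection formula, its image in $\CH(G/B)$ is a zero-cycle of the same degree as $y$. On the other hand $\CH_G(G/B)=\CH_T(\mathrm{pt})=\mathrm{Sym}(\hat{T})$, and the forgetful map to $\CH(G/B)$ is $\chi$. Hence $t(G)$ divides $\deg y$.

2. Let $\omega_1,\ldots,\omega_s$ be a basis of $\hat{T}$, viewed as characters of $B$, and let $V_1$ be the representation $1\oplus\omega_1\oplus\ldots\oplus\omega_s$ of $B$. Let ${\mathfrak u}$ be the Lie algebra of the unipotent radical of $B$ and let $h\in\mathrm{Lie}(T)$ be regular. The subspace $V_2=\C h\oplus{\mathfrak u}$ is stable under the adjoint action of $B$, and $B$ acts trivially on $V_2/{\mathfrak u}$. So the stabilizer of the line $\C h$ is the centralizer of $h$ in $B$, which is $T$. The stabilizer in $T$ of the line $\C(1,\ldots,1)\subset V_1$ is trivial. Therefore $B$ has a free orbit in $\Pro(V_1)\times\Pro(V_2)$. This orbit is open because the variety has dimension $s+\dim{\mathfrak u}=\dim B$. It follows that
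$$\oG=G\times^B(\Pro(V_1)\times\Pro(V_2))$$
is a completion of $G$. It is the fibre product of two projective bundles over $G/B$. Let $\pi:\oG\to G/B$ be the projection and let $\xi_1,\xi_2$ be the two relative hyperplane classes. If $x$ is a zero-cycle of degree $t(G)$ in the image of $\chi$, then
$$\xi_1^{s}\cdot\xi_2^{\dim{\mathfrak u}}\cdot\pi^{\ast}x$$
is a polynomial in divisor classes and is a zero-cycle of degree $t(G)$.
\end{proof}

\begin{remark}
By \cite{grothendieck}, a simply connected semisimple group has torsion index $1$ exactly when it is a product of special linear and symplectic groups. So these are the only such groups that have a completion with $\CH_0(\oG)\subset\Ch(\oG)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ah} M. F. Atiyah, F. Hirzebruch, Analytic cycles on complex manifolds, Topology 1 (1962), 25--45.
\bibitem{bk} A. K. Bousfield, D. M. Kan, Homotopy limits, completions and localizations, Lecture Notes in Math. 304, Springer, 1972.
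\bibitem{eg} D. Edidin, W. Graham, Equivariant intersection theory, Invent. Math. 131 (1998), 595--634.
\bibitem{fg} W. Fischer, H. Grauert, Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.
\bibitem{fulton} W. Fulton, Intersection theory, second edition, Springer, 1998.
\bibitem{gray} B. I. Gray, Spaces of the same $n$-type, for all $n$, Topology 5 (1966), 241--243.
\bibitem{grothendieck} A. Grothendieck, Torsion homologique et sections rationnelles, S\'eminaire Chevalley, Anneaux de Chow et applications, 1958, expos\'e 5.
\bibitem{huang} C. Huang, Smoothing low-dimensional cycles in algebraic cobordism, arXiv:2605.04347.
\bibitem{kleiman} S. L. Kleiman, Geometry on Grassmannians and applications to splitting bundles and smoothing cycles, Publ. Math. IH\'ES 36 (1969), 281--297.
\bibitem{kv} J. Koll\'ar, C. Voisin, Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension, Ann. of Math. 200 (2024); arXiv:2311.04714.
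\bibitem{merkurjev} A. S. Merkurjev, Comparison of the equivariant and the standard $K$-theory of algebraic varieties, St. Petersburg Math. J. 9 (1998), 815--850.
\bibitem{miller} H. Miller, The Sullivan conjecture on maps from classifying spaces, Ann. of Math. 120 (1984), 39--87; correction, 121 (1985), 605--609.
\bibitem{milnor} J. Milnor, Some consequences of a theorem of Bott, Ann. of Math. 68 (1958), 444--449.
\bibitem{mt} M. Mimura, H. Toda, Topology of Lie groups, I and II, Transl. Math. Monogr. 91, Amer. Math. Soc., 1991.
\bibitem{quillen} D. Quillen, The mod 2 cohomology rings of extra-special 2-groups and the spinor groups, Math. Ann. 194 (1971), 197--212.
\bibitem{stasheff} J. Stasheff, A classification theorem for fibre spaces, Topology 2 (1963), 239--246.
\bibitem{thomason} R. W. Thomason, Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes, Adv. Math. 65 (1987), 16--34.
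\bibitem{totaro} B. Totaro, The torsion index of the spin groups, Duke Math. J. 129 (2005), 249--290.
\end{thebibliography}

\end{document}
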